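\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\tr{^{\rm T}}
\def\Real{\mathbb R}
\def\col{\operatorname{col}}
\def\trace{\operatorname{trace}}
\def\cA{{\mathcal A}}
\def\cK{{\mathcal K}}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\medskip\noindent{\it Proof. }}{ $\triangleleft$\medskip}
\newenvironment{remark}{\medskip\noindent{\it Remark. }}{ $\triangleleft$\medskip}
\newenvironment{example}{\medskip\noindent{\it Example. }}{ $\triangleleft$\medskip}

\begin{document}

\title{The Least Order of Adaptive Observers\\ without Persistent Excitation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how many states an adaptive observer must have if it is to converge whenever the unknown parameters are identifiable from the data. For a system with $d$ states and $q$ parameters, which enter the state and output equations through arbitrary measured regressors, the least order is exactly $d(q+1)+q(q+3)/2$. It remains the same if only one linear combination of states and parameters is to be estimated. In particular, least squares and the information form of the Kalman filter have the least possible order under interval excitation. Quadratic lower bounds are also proved for approximate estimation from well-conditioned data, and for adaptive regulators whose error converges uniformly after one interval of excitation.
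\end{abstract}

{\em keywords}: Adaptive Observers, Interval Excitation, Minimal Order, Kalman Filter, Adaptive Regulation.

\section{Introduction}

The on-line estimation of constant parameters, possibly together with the state of the system in which they appear, is a basic task in adaptive control. If the data are persistently exciting, the task requires little memory. In a linear regression, for instance, the gradient algorithm converges with one integrator per parameter \cite{SB}. Persistence of excitation is, however, much more than identifiability demands. The parameters are already determined if the data are exciting on a single finite interval \cite{KR}, and in a regulated plant the excitation may well end with the initial transient.

Much effort has therefore gone into estimators which converge under {\em interval excitation} alone. These include finite-time least squares \cite{O88,AG}, concurrent and composite learning \cite{CYMJ,PY}, schemes based on regressor extension and mixing \cite{KRABO,ORA}, hybrid estimators \cite{SJS} and algebraic observers \cite{YOZBP}. The mechanisms differ, but each of them stores a matrix whose size is quadratic in the number of parameters. The computational load of the matrix operations is a recognized concern \cite{ORA,SJS}. One is led to ask whether this matrix is a feature of the known designs or of the problem, and what the least order of a convergent observer is. To the best of our knowledge, these questions have remained unanswered.

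The reason why memory is needed is easily described. Before the excitation is complete, the data confine the unknowns to an affine subspace. The observer cannot tell which measurements will come next, and has no guarantee that the past ones will be repeated. It must therefore remember the subspace, and not merely a point of it. Moreover, it must do so by a state which varies continuously with the data, although the dimension of the subspace changes under arbitrarily small perturbations. The problem is thus partly topological.

In this paper we turn this observation into a lower bound, and show that the bound is attained. No structure is imposed on the observer and no rate of convergence is required. The result identifies the least order exactly, and shows that nothing is saved by estimating a single parameter or a single state variable. The same argument gives a quadratic bound on the order of a regulator which, having once been excited, never has to learn again.

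\section{Class of systems and standing assumptions}

\subsection{Preliminaries}

We deal with systems
\begin{equation}\label{sys}
\begin{array}{rcl}
\dot x&=&Ax+\Omega(t)\theta+g(t)\\
y&=&Cx+\Psi(t)\theta\,,
\end{array}
\end{equation}
in which $x\in\Real^d$ is the state, $y\in\Real^p$ is the output, and $\theta\in\Real^q$ is an unknown constant vector, with $p,q\ge1$ and $d\ge0$. The matrices $A,C$ are fixed and known, and $x(0)$ is unknown. The signal
\[
w=(\Omega,\Psi,g,y)
\]
is measured on line and will be called the {\em record}. In applications, $\Omega,\Psi,g$ are known functions of inputs and other measured variables. If $d=0$, system (\ref{sys}) is the linear regression $y=\Psi(t)\theta$. If $\Psi=0$, it is the classical form used in the design of adaptive observers \cite{K77,BG,MT}. A pair $(x(\cdot),\theta)$, with $x(\cdot)$ absolutely continuous, is {\em compatible} with a record on an interval if it satisfies (\ref{sys}) almost everywhere on that interval.

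The quantity to be estimated is a nonzero scalar linear function
\[
\ell(x,\theta)=\ell_1x+\ell_2\theta\,.
\]
An {\em observer of order $m$} is a system
\begin{equation}\label{obs}
\dot\xi=f(t,\xi,w),\qquad \xi(0)=\xi_0\in\Real^m,\qquad \hat z=h(t,\xi,w)\,,
\end{equation}
in which $f$, $h$ and the initial state $\xi_0$ are all at the disposal of the designer. The number which governs the problem will turn out to be
\begin{equation}\label{N}
N(d,q)=d(q+1)+\frac{q(q+3)}{2}\,.
\end{equation}
Throughout, $|\cdot|$ is the Euclidean norm (the Frobenius norm for matrices), and $\succeq$ is the usual order on symmetric matrices.

\subsection{Basic hypotheses}

The first three hypotheses concern the system and its records.

\medskip\noindent{\em Assumption (i)}\,: the pair $(A,C)$ is observable. $\triangleleft$

\medskip\noindent{\em Assumption (ii)}\,: the record is bounded, piecewise continuous and continuous from the right, and some pair is compatible with it on $[0,\infty)$. $\triangleleft$

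\medskip\noindent{\em Assumption (iii)}\,: for some $t_c>0$, only one pair is compatible with the record on $[0,t_c]$. $\triangleleft$

\begin{remark}
In view of (i), assumption (iii) just says that a finite portion of the record determines $\theta$. For $d=0$ it is the condition of interval excitation, $\int_0^{t_c}\Psi\tr\Psi\,dt\succ0$.
\end{remark}

The last hypothesis concerns the observer. Some regularity is indispensable for the order to be meaningful, since one real number can otherwise encode any finite list of real numbers.

\medskip\noindent{\em Assumption (iv)}\,: the map $f$ is continuous, and locally Lipschitz in $\xi$. For each record satisfying (ii), the solution of (\ref{obs}) exists for all $t\ge0$. $\triangleleft$

\medskip
Nothing is assumed on $h$. An observer which satisfies (iv) is called {\em convergent for $\ell$} if
\[
\lim_{t\to\infty}\,[\hat z(t)-\ell(x(t),\theta)]=0
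\]
for every record satisfying (ii) and (iii), where $(x(\cdot),\theta)$ is the compatible pair. Assumption (i) is in force from now on.

\subsection{Comparison with earlier work on finite excitation and memory}

For a linear regression, the matrix $\int\Psi\tr\Psi\,dt$ and the vector $\int\Psi\tr y\,dt$ determine $\theta$ as soon as the former is nonsingular (see \cite{O88,AG} for finite-time estimators of this kind). Together they have $q(q+3)/2$ independent entries. The exponentially convergent estimator of \cite{ORA} has $q(q+5)/2+1$ states. For state-affine systems of dimension $n$ which are observable on one interval, the recent Riccati observer of Yi, Ortega, Zarina, Bobtsov and Pyrkin \cite{YOZBP} has $n(n+3)/2$ states, all bounded. These results are upper bounds. The observer of Section~\ref{secup} is an adaptation of the last one, and our main contribution is the matching lower bound.

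Quadratic lower bounds are known in other models of computation. Dagan, Kur and Shamir \cite{DKS} proved that the approximate solution of a consistent linear system in one pass requires a quadratic number of {\em bits}. Trade-offs between bits and samples are given in \cite{SSV,OAI}. Such bounds do not limit the number of real state variables. Real-valued messages are counted, under differentiability hypotheses, by Abelson \cite{Ab} and by Luo and Tsitsiklis \cite{LT}, the latter treating the inverse of a sum of two matrices. Our data are consistent, so that a nonsingular portion of a regression can be summarized by $\theta$ itself. The obstruction comes from the singular portions.

Two of our tools are classical. The comparison of two pasts by means of a common future goes back to Nerode \cite{Ne}. The Borsuk--Ulam theorem is used to bound the dimension of continuous encodings in \cite{DHM}, and has been applied to continuous on-line memories for linear tasks in \cite{AY,Qu}. What the present problem requires is a sphere of consistent records, of exactly the right dimension, on which antipodal records cannot be confused. A count of dimensions gives much less, as the following example shows.

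\begin{example}
Let $y=\psi_1(t)\theta_1+\psi_2(t)\theta_2$, and suppose only $\theta_1$ is wanted. A first pulse of the regressor reveals a relation $\theta_1+\alpha\theta_2=\beta$. A second pulse may reveal $\theta_2$ and be followed by no further excitation. The observer must thus store both $\alpha$ and $\beta$, which suggests two states. In general, the $k$-dimensional affine subspaces of $\Real^q$ form a manifold of dimension $(k+1)(q-k)\le(q+1)^2/4$. The true least order is $N(0,2)=5$ in this example, and for large $q$ it is about twice that dimension.
\end{example}

\section{The lower bound}

\subsection{A family of test records}

Write $\bar\theta=\col(\theta,1)\in\Real^{q+1}$. Fix a unit vector $b\in\Real^p$ and a smooth function $\sigma:\Real\to\Real^{q+1}$, with compact support in $(0,1)$, such that $\int\sigma\sigma\tr dt=I$. With matrices $L\in\Real^{(q+1)\times(q+1)}$ and $Z\in\Real^{d\times(q+1)}$ associate the record $w_{L,Z}$ defined by
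\begin{equation}\label{test}
\begin{pmatrix}\Omega&g\end{pmatrix}=-AZ,\qquad
\begin{pmatrix}\Psi&-y\end{pmatrix}=-CZ+b\,\sigma\tr(t)L\,,
\end{equation}
and the sets
\[
\cA(L)=\{\theta\in\Real^q:L\bar\theta=0\},\qquad
\cK(L,Z)=\{(Z\bar\theta,\theta):\theta\in\cA(L)\}\,.
\]
If $d=0$, the matrix $Z$ is absent.

In the variable $\tilde x=x-Z\bar\theta$, equations (\ref{sys}) for this record read
\[
\dot{\tilde x}=A\tilde x,\qquad 0=C\tilde x+b\,\sigma\tr(t)L\bar\theta\,.
\]
Since $\sigma$ vanishes near $t=0$, observability gives $\tilde x\equiv0$. The second equation then gives $L\bar\theta=0$. Hence {\em the pairs compatible with $w_{L,Z}$ on $[0,1]$ are precisely the constant pairs in $\cK(L,Z)$}.

We call $(L,Z)$ {\em consistent} if $\cA(L)$ is not empty. In this case $w_{L,Z}$ satisfies (ii). Given an observer satisfying (iv), denote by
\[
F(L,Z)=\xi(1)
\]
the state which it reaches at time $1$ under the record $w_{L,Z}$. By continuous dependence on parameters, $F$ is continuous on the set of consistent pairs.

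\subsection{The state of a convergent observer separates test records}

Fix a nonzero row vector $a\in\Real^{1\times q}$, taking $a=\ell_2$ if $\ell_1=0$ and choosing $a$ arbitrarily otherwise.

\begin{lemma}\label{sep}
If the observer is convergent for $\ell$, the map $F$ has the following property.

\smallskip\noindent{\rm (S)} If $F(L_1,Z_1)=F(L_2,Z_2)$, then either one of the sets $\cK(L_1,Z_1)$, $\cK(L_2,Z_2)$ contains the other, or $a\theta$ is constant on their union.
\end{lemma}

\begin{proof}
Put $\cK_i=\cK(L_i,Z_i)$ and suppose that both alternatives fail. Since $a\theta$ is not constant on $\cK_1\cup\cK_2$, there are points $\zeta_i=(x_i,\theta_i)\in\cK_i$, $i=1,2$, with $a\theta_1\ne a\theta_2$. Since neither affine subspace contains the other, $\cK_1\setminus\cK_2$ is dense in $\cK_1$ and $\cK_2\setminus\cK_1$ is dense in $\cK_2$. We may therefore assume that $\zeta_1\notin\cK_2$ and $\zeta_2\notin\cK_1$.

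The vectors $\bar\theta_1,\bar\theta_2$ are linearly independent, so there is a matrix $Z_3$ with $Z_3\bar\theta_i=x_i$ for $i=1,2$. Choose $L_3$ so that $\cA(L_3)$ is the line through $\theta_1$ and $\theta_2$. Then $\cK(L_3,Z_3)$ is the line through $\zeta_1$ and $\zeta_2$. This line is contained in neither $\cK_i$, whence
\begin{equation}\label{meet}
\cK_i\cap\cK(L_3,Z_3)=\{\zeta_i\},\qquad i=1,2\,.
\end{equation}
There is also a matrix $Z_4$ such that
\begin{equation}\label{differ}
\ell(Z_4\bar\theta_1,\theta_1)\ne\ell(Z_4\bar\theta_2,\theta_2)\,.
\end{equation}
Indeed, any $Z_4$ will do if $\ell_1=0$, while if $\ell_1\ne0$ we use the fact that the two vectors $Z_4\bar\theta_i$ can be assigned freely. Let $Z(t)$ be smooth, with $Z(2)=Z_3$ and $Z(t)=Z_4$ for $t\ge3$.

Define now two records. The $i$-th one equals $w_{L_i,Z_i}(t)$ on $[0,1)$. Both equal $w_{L_3,Z_3}(t-1)$ on $[1,2)$, and for $t\ge2$ both are given by
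\[
\begin{pmatrix}\Omega&g\end{pmatrix}=\dot Z(t)-AZ(t),\qquad
\begin{pmatrix}\Psi&-y\end{pmatrix}=-CZ(t)\,.
\]
The $i$-th record is compatible with the parameter $\theta_i$ and the state which equals $x_i$ for $t\le2$ and $Z(t)\bar\theta_i$ for $t\ge2$. By (\ref{meet}), it satisfies (iii) with $t_c=2$. The two records produce the same $\xi(1)$ and coincide afterwards, so they produce the same $\hat z(t)$ for $t\ge1$. This function would have to converge to both sides of (\ref{differ}), which is impossible.
\end{proof}

\subsection{Separation requires $N(d,q)$ states}

We use the Borsuk--Ulam theorem in the following form \cite{Ma}: if $\Sigma$ is a sphere centered at the origin of a Euclidean space of dimension $N$, and $m<N$, every continuous map $\Sigma\to\Real^m$ takes equal values at some pair of antipodal points.

For a symmetric matrix $X$, let
\[
X_\pm=\tfrac12\bigl((X^2)^{1/2}\pm X\bigr)
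\]
be its positive and negative parts. They are positive semidefinite, depend continuously on $X$ and have orthogonal ranges. Moreover $X=X_+-X_-$ and $(-X)_+=X_-$. The plan is to compare the test records with $L=X_+$ and $L=X_-$. Property (S) gives no information when the corresponding sets are nested, which may happen if $X$ is semidefinite. This difficulty is removed by a suitable choice of the origin in $\Real^q$, together with an unequal division of $Z$ between the two records.

\begin{lemma}\label{top}
Let $F$ be a continuous map into $\Real^m$, defined on the consistent pairs in a neighborhood of $(0,0)$, which satisfies {\rm (S)} for some $a\ne0$. Then $m\ge N(d,q)$.
\end{lemma}

\begin{proof}
{\em Choice of the origin.} Consider the collection of all sets $\cA(L)$ such that $L\ne0$ and $F(L,Z)=F(0,0)$ for some $Z$. Its members are nonempty proper affine subspaces of $\Real^q$. By (S), any two of them are nested, or $a\theta$ is constant on their union.

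These sets do not cover $\Real^q$. If $a\theta$ is constant on each of them, the constant is the same for all, and they lie in one hyperplane. Otherwise, among the members on which $a\theta$ is not constant, pick one of largest dimension, say $\cA^*$. Every other member is nested with $\cA^*$ and cannot contain it strictly. Thus all members lie in $\cA^*$.

Pick $\theta_0$ outside all members of the collection, and let $T$ be the invertible matrix such that $T\bar\theta=\col(\theta-\theta_0,1)$. The set $\cK(LT,ZT)$ is the translate of $\cK(L,Z)$ by $(0,\theta_0)$. Hence the map $(L,Z)\mapsto F(LT,ZT)$ satisfies the hypotheses of the Lemma. Replacing $F$ by this map, and writing $\kappa=\col(0,\ldots,0,1)\in\Real^{q+1}$, we have
\begin{equation}\label{origin}
L\ne0,\quad L\kappa=0\qquad\Longrightarrow\qquad F(L,Z)\ne F(0,0)\,.
\end{equation}

\smallskip
{\em The sphere.} The pairs $(X,Z)$, with $X$ symmetric of size $q+1$, $\kappa\tr X\kappa=0$ and $Z\in\Real^{d\times(q+1)}$, form a linear space of dimension
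\[
\frac{(q+1)(q+2)}2-1+d(q+1)=N(d,q)\,.
\]
Let $\Sigma$ be the sphere $|X|^2+|Z|^2=\varepsilon^2$ in this space. Here $\varepsilon>0$ is so small that $F$ is defined at all consistent pairs with $|L|^2+|Z|^2\le\varepsilon^2$.

For such an $X$, the set $\cA(X_+)$ is not empty. Otherwise $\ker X_+$ would be orthogonal to $\kappa$, so that $\kappa$ would lie in the range of $X_+$ and $X_-\kappa=0$. This would give $\kappa\tr X\kappa=\kappa\tr X_+\kappa>0$, a contradiction. In the same way, $\cA(X_-)$ is not empty. It follows that
\begin{equation}\label{span}
\ker X_\pm=\operatorname{span}\{\bar\theta:\theta\in\cA(X_\pm)\}\,.
\end{equation}

For $\delta>0$ put
\[
\lambda(X)=\tfrac12\bigl[1+\operatorname{sat}(\trace X/\delta)\bigr],\qquad
G(X,Z)=F(X_+,\lambda(X)Z)\,,
\]
where $\operatorname{sat}(s)=\max\{-1,\min\{1,s\}\}$. The map $G$ is continuous on $\Sigma$, and $\lambda(-X)=1-\lambda(X)$. Suppose that $m<N(d,q)$. By the Borsuk--Ulam theorem there is $(X,Z)\in\Sigma$ such that
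\begin{equation}\label{coinc}
F\bigl(X_+,\lambda(X)Z\bigr)=F\bigl(X_-,(\lambda(X)-1)Z\bigr)\,.
\end{equation}

\smallskip
{\em The matrix $X$ is semidefinite.} Apply (S) to (\ref{coinc}). If $a\theta$ had a constant value $c$ on $\cA(X_+)\cup\cA(X_-)$, then by (\ref{span}) the nonzero vector $\col(a\tr,-c)$ would be orthogonal to both kernels. It would then lie in the ranges of both $X_+$ and $X_-$, which are orthogonal. Thus $\cA(X_+)$ and $\cA(X_-)$ must be nested. By (\ref{span}) the two kernels are nested, and so are the two ranges. As the ranges are orthogonal, one of $X_+,X_-$ is zero.

\smallskip
{\em Conclusion.} Relation (\ref{coinc}) is unchanged if $(X,Z)$ is replaced by $(-X,-Z)$, so we may assume $X\succeq0$. Then $\kappa\tr X\kappa=0$ gives $X\kappa=0$, and (\ref{coinc}) reads
\begin{equation}\label{coinc2}
F\bigl(X,\lambda(X)Z\bigr)=F\bigl(0,(\lambda(X)-1)Z\bigr)\,.
\end{equation}
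If $\trace X\ge\delta$, then $\lambda(X)=1$ and (\ref{coinc2}) contradicts (\ref{origin}). Hence, for every $\delta>0$, equation (\ref{coinc2}) has a solution on $\Sigma$ with $X\succeq0$ and $\trace X<\delta$.

Let $\delta\to0$. Then $X\to0$, which is already a contradiction if $d=0$. If $d>0$, compactness and continuity provide $\lambda^*\in[0,1]$ and $Z^*$, with $|Z^*|=\varepsilon$, such that
\[
F(0,\lambda^*Z^*)=F\bigl(0,(\lambda^*-1)Z^*\bigr)\,.
\]
The corresponding sets $\cK$ are the graphs of two different affine maps defined on all of $\Real^q$. Neither contains the other, and $a\theta$ is not constant on them. This contradicts (S).
\end{proof}

The two Lemmas yield the lower bound.

\begin{proposition}\label{lower}
If $\ell\ne0$, every observer which is convergent for $\ell$ has order at least $N(d,q)$.
\end{proposition}

\begin{remark}
Only two features of the observer have been used. Its estimate after time $1$ is determined by its state at time $1$ and the subsequent record, and $F$ is continuous near $(0,0)$. The bound therefore also holds for schemes with switching logic or resets, provided that sufficiently small records do not trigger these on $[0,1]$. The interval $[0,1]$ can be replaced by any shorter one. For $d=0$, all records in the proof are smooth and compactly supported. In this case the proof also applies to discrete-time estimators with continuous update maps, if the rows of $L$ are presented at $q+1$ consecutive instants. For $d>0$ the proof does use records with jumps.
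\end{remark}

\section{Adaptive observers of least order}\label{secup}

\subsection{The structure of the observer}

The starting point is the information form of the Kalman filter for the vector $\col(x,\theta)$. The block of the information matrix which corresponds to $x$ does not depend on the record, and need not be part of the state. The off-diagonal block plays the role of the regressor filters of \cite{K77,BG,MT}. To keep the information matrix bounded and away from singularity we use a term of the form $kS-S^2$, as in \cite{YOZBP}. We apply it to a Schur complement only, so that the first block remains independent of the record.

Fix $\mu>2|A|$ and set
\[
W(t)=\int_0^te^{-\mu\tau}e^{-A\tr\tau}C\tr Ce^{-A\tau}d\tau\,.
\]
This matrix is bounded, nondecreasing, positive definite for $t>0$, and satisfies
\begin{equation}\label{W}
\dot W=-\mu W-A\tr W-WA+C\tr C\,.
\end{equation}
Let $Q(t)$ be smooth and symmetric, with $Q=W^{-1}$ for $t\ge1$. Let $\chi:\Real\to[0,1]$ be smooth, equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. Let $\rho:\Real\to\Real$ be smooth, with $\rho(c)=1/c$ for $c\ge2^{-q}$, and put $H(S)=\rho(\det S)\operatorname{adj}S$. Thus $H(S)=S^{-1}$ whenever $S\succeq I/2$.

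The observer has states $Y\in\Real^{d\times q}$, $v\in\Real^d$, $R=R\tr\in\Real^{q\times q}$ and $r\in\Real^q$, all initialized at zero, and equations
\begin{equation}\label{design}
\begin{array}{rcl}
\dot Y&=&-(A\tr+\mu I)Y-W\Omega+C\tr\Psi\\[1mm]
\dot v&=&-(A\tr+\mu I)v+Wg+C\tr y\\[1mm]
\dot R&=&-\mu R-\Omega\tr Y-Y\tr\Omega+\Psi\tr\Psi+\chi\,[(\mu+1)I-S]S\\[1mm]
\dot r&=&-\mu r-\Omega\tr v+Y\tr g+\Psi\tr y+\chi\,[(\mu+1)I-S]s\,,
\end{array}
\end{equation}
in which $S=R-Y\tr QY$ and $s=r-Y\tr Qv$. The estimates are
\[
\hat\theta=H(S)s,\qquad \hat x=Q(v-Y\hat\theta),\qquad \hat z=\ell(\hat x,\hat\theta)\,.
\]
The order is $dq+d+q(q+1)/2+q=N(d,q)$. If $d=0$ we take $\chi\equiv1$ instead, and obtain the time-invariant estimator
\begin{equation}\label{design0}
\dot R=R-R^2+\Psi\tr\Psi,\qquad \dot r=(I-R)r+\Psi\tr y,\qquad\hat\theta=H(R)r\,,
\end{equation}
whose differential equations are a special case of those in \cite{YOZBP}.

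\subsection{The estimates become exact in finite time}

\begin{lemma}\label{upper}
For every record satisfying (ii), the solution of (\ref{design}) exists and is bounded on $[0,\infty)$. If (iii) holds as well, then $\hat\theta(t)=\theta$ and $\hat x(t)=x(t)$ for all sufficiently large $t$.
\end{lemma}

\begin{proof}
Let $d>0$. Since $-(A\tr+\mu I)$ is Hurwitz, $Y$ and $v$ are bounded. So is $\Gamma=\Psi-CQY$. On $[0,1]$ all the equations are linear. Denote by $R^0,S^0$ the matrices which would be obtained with $\chi\equiv0$. If $\tilde\theta$ is constant and $\dot{\tilde x}=A\tilde x+\Omega\tilde\theta$, differentiation using (\ref{W}) and (\ref{design}) shows that
\[
\begin{pmatrix}\tilde x(t)\\ \tilde\theta\end{pmatrix}\tr
\begin{pmatrix}W&Y\\ Y\tr&R^0\end{pmatrix}
\begin{pmatrix}\tilde x(t)\\ \tilde\theta\end{pmatrix}
=\int_0^te^{-\mu(t-\tau)}|C\tilde x+\Psi\tilde\theta|^2d\tau\,.
\]
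The block matrix is therefore positive semidefinite. Under (iii) it is positive definite for $t\ge t_c$, since a null vector would produce a second compatible pair. For $t\ge1$, its Schur complement $S^0$ has the same two properties.

For $t\ge1$ we have $\dot Q=\mu Q+QA\tr+AQ-QC\tr CQ$, and substitution gives
\begin{equation}\label{S}
\dot S=-\mu S+\Gamma\tr\Gamma+\chi\,[(\mu+1)S-S^2],\qquad S(1)=S^0(1)\succeq0\,.
\end{equation}
This can be written as $\dot S=MS+SM+\Gamma\tr\Gamma$, with the symmetric matrix $M=\frac12\{-\mu I+\chi[(\mu+1)I-S]\}$. By variation of constants, $S$ remains positive semidefinite, and remains positive definite once it is so. Taking traces,
\[
\frac{d}{dt}\trace S\le\trace S-\frac{\chi}{q}(\trace S)^2+|\Gamma|^2\,.
\]
Thus $S$, and with it $R$, exists for all times and is bounded. The equation of $r$ is affine in $r$, so $r$ too exists for all times.

Let $(x(\cdot),\theta)$ be a compatible pair. The function $Wx+Y\theta$ satisfies the equation of $v$ and vanishes at $t=0$, whence
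\begin{equation}\label{v}
v=Wx+Y\theta\,.
\end{equation}
Put $\Delta=r-Y\tr x-R\theta$. Using (\ref{v}), one finds
\[
\dot\Delta=-\mu\Delta+\chi\,[(\mu+1)I-S](s-S\theta),\qquad\Delta(0)=0\,,
\]
and $s-S\theta=\Delta$ for $t\ge1$. As $\chi=0$ on $[0,1]$, it follows that $\Delta\equiv0$. Hence $s=S\theta$ for $t\ge1$, and $r=s+Y\tr Qv$ is bounded.

Assume now (iii). Let $t_1=\max\{2,t_c\}$ and let $c$ be the maximum of $|S|$ on $[1,t_1]$. On this interval $\dot S\succeq-(\mu+c)S+\Gamma\tr\Gamma$, while $\dot S^0=-\mu S^0+\Gamma\tr\Gamma$. Integration gives
\[
S(t_1)\succeq e^{-c(t_1-1)}S^0(t_1)\succ0\,.
\]
For $t\ge t_1$, equation (\ref{S}) gives $\frac{d}{dt}S^{-1}\preceq I-S^{-1}$, and so
\begin{equation}\label{Sinv}
S^{-1}(t)\preceq I+e^{-(t-t_1)}S^{-1}(t_1)\,.
\end{equation}
After a finite time, therefore, $S\succeq I/2$. From then on $\hat\theta=S^{-1}s=\theta$ and, by (\ref{v}), $\hat x=x$.

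If $d=0$, the same argument applies to (\ref{design0}) from time $0$ instead of time $1$, with $S=R$, $s=r$, $\Gamma=\Psi$ and $t_1=t_c$.
\end{proof}

Proposition \ref{lower} and Lemma \ref{upper} together prove the main result of the paper.

\begin{proposition}\label{main}
Consider system (\ref{sys}) under assumption (i), and let $\ell$ be any nonzero linear function of $(x,\theta)$. The least order of an observer which is convergent for $\ell$ is
\[
d(q+1)+\frac{q(q+3)}2\,.
\]
This order is attained by a smooth observer with bounded states, which recovers the whole of $x$ and $\theta$ in finite time and is time-invariant if $d=0$.
\end{proposition}

\subsection{State-affine systems and the classical form}

Consider the state-affine systems
\begin{equation}\label{sa}
\dot x=A(t)x+g(t),\qquad y=C(t)x,\qquad x\in\Real^n\,,
\end{equation}
with $A,C,g,x$ bounded. An observer (\ref{obs}) is now driven by $w=(A,C,g,y)$.

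\begin{proposition}\label{kalman}
The least order of an observer which converges to $x$, or to a given nonzero linear function of $x$, for all systems (\ref{sa}) that are observable on some finite interval is $n(n+3)/2$.
\end{proposition}

\begin{proof}
The systems with $A=0$ and $g=0$ are the linear regressions with $q=n$, so Proposition \ref{lower} gives the lower bound. By \cite[Proposition 2]{YOZBP}, the solution of
\[
\dot P=-A\tr P-PA-P^2+C\tr C,\qquad \dot r=-(A\tr+P)r+Pg+C\tr y\,,
\]
started at zero, satisfies $P\succ0$ and $x=P^{-1}r$ from the end of the interval of observability on. Since $P$ is symmetric, this observer has order $n(n+3)/2$.
\end{proof}

These are the equations of the Kalman--Bucy filter in information form. For systems which are not uniformly observable, none of its states can thus be spared, even if there is no noise and optimality is given up.

We turn to the form used in \cite{K77,BG,MT}, in which the parameters do not enter the output equation.

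\begin{proposition}\label{classical}
Suppose that $C$ has rank $p$, that $\ell$ does not vanish identically on $\ker C\times\Real^q$, and that only records with $\Psi=0$ are considered. Then the least order $m^*$ of a convergent observer satisfies
\[
N(d-p,q)\le m^*\le N(d,q)\,.
\]
If $\dot y$ is included in the record, then $m^*=N(d-p,q)$.
\end{proposition}

\begin{proof}
The bound $m^*\le N(d,q)$ follows from Lemma \ref{upper}. In coordinates $x=\col(y,x_2)$, the system reads
\[
\begin{array}{rcl}
\dot x_2&=&A_{22}x_2+\Omega_2\theta+(A_{21}y+g_2)\\
\dot y-A_{11}y-g_1&=&A_{12}x_2+\Omega_1\theta\,.
\end{array}
\]
This is a system of the form (\ref{sys}) with $d-p$ states, and the pair $(A_{22},A_{12})$ is observable. If $\dot y$ is measured, Lemma \ref{upper} applied to it gives an observer of order $N(d-p,q)$.

Conversely, any record $(\Omega^*,\Psi^*,g^*,y^*)$ of the reduced system arises from the record of the original one given by
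\[
y\equiv0,\qquad\Omega_1=\Psi^*,\qquad\Omega_2=\Omega^*,\qquad g_1=-y^*,\qquad g_2=g^*\,.
\]
Compatible pairs correspond through $x=\col(0,x_2)$. A convergent observer for the original system, whether or not it uses $\dot y$, thus gives one of the same order for the reduced system and the nonzero function $\ell(\col(0,x_2),\theta)$. Proposition \ref{lower} applies.
\end{proof}

For $p=1$ the lower bound contains the term $(d-1)q$, which is the size of the auxiliary matrix in the filtered transformation of \cite{MT}.

\subsection{Well-conditioned data and approximate estimates}

The proof of Proposition \ref{lower} involves arbitrarily weak excitation and exact convergence. Neither is responsible for the quadratic growth. The leading term $q^2/2$ persists when the interval and the level of excitation are known and only a crude estimate is required.

\begin{proposition}\label{robust}
Let $d=0$ and $q\ge2$. Consider an observer satisfying (iv), with output $\hat\theta\in\Real^q$ and order $m<q(q+1)/2-1$. There exist a unit vector $\theta$ and a smooth regressor $\Psi$, supported in $[0,2]$, such that
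\[
\tfrac14I\preceq\int_0^2\Psi\tr\Psi\,dt\preceq2I
\qquad\text{and}\qquad
\limsup_{t\to\infty}|\hat\theta(t)-\theta|\ge\frac1{\sqrt2}\,.
\]
\end{proposition}

\begin{proof}
Let $U$ range over the unit sphere in the space of symmetric $q\times q$ matrices of trace zero, a space of dimension $q(q+1)/2-1$. If $\alpha>0>\beta$ are the extreme eigenvalues of $U$, put
\[
X=\frac{2U-(\alpha+\beta)I}{\alpha-\beta}\,.
\]
The map $U\mapsto X$ is continuous and odd, and the extreme eigenvalues of $X$ are $\pm1$. Set $L_\pm=\operatorname{diag}(X_\pm,0)$. By the Borsuk--Ulam theorem, $F(L_+)=F(L_-)$ for some $U$.

Let $u_\pm$ be unit vectors with $Xu_\pm=\pm u_\pm$. They are orthogonal, and $u_\mp\in\cA(L_\pm)$. Put $u=(u_+-u_-)/\sqrt2$ and $\Pi=I-uu\tr$. Continue both records for $t\ge1$ by the shifted test record with
\[
L_3=\begin{pmatrix}\Pi&-\Pi u_+\\0&0\end{pmatrix},
\]
which is compatible with both $u_+$ and $u_-$. The Gram matrices of the two regressors are $X_\pm^2+\Pi$. The nonzero eigenvalues of $u_\pm u_\pm\tr-uu\tr$ are $1/\sqrt2$ and $-1/\sqrt2$, so that
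\[
2I\succeq X_\pm^2+\Pi\succeq I+u_\pm u_\pm\tr-uu\tr\succeq(1-1/\sqrt2)I\succeq\tfrac14I\,.
\]
For $t\ge1$ the two records produce the same estimate, while their parameters are at distance $\sqrt2$. The claim therefore holds for one of them.
\end{proof}

\section{Adaptive regulation}

A regulator need not contain any estimate of the parameters, and one may hope that it escapes these bounds. Consider the plant
\begin{equation}\label{plant}
\dot e=u+\varphi\tr(t)\theta\,,
\end{equation}
with scalar regulated output $e$ and scalar control $u$. The measured regressor $\varphi$ ranges over the set $\Phi$ of smooth functions $[0,\infty)\to\Real^q$ with $|\varphi|\le1$ and $|\dot\varphi|\le1$. The classical law $u=-e-\varphi\tr\hat\theta$, $\dot{\hat\theta}=\varphi e$ has order $q$ and steers $e$ to zero for each $\varphi\in\Phi$. It may, however, go through a new learning transient at an arbitrarily late time, even if the regressor has already been exciting. We now compute, up to lower order terms, the cost of excluding such transients.

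A regulator of order $m$ is a system
\[
\dot\xi=f(\xi,e,\varphi),\qquad u=k(\xi,e,\varphi),\qquad\xi\in\Real^m\,,
\]
with $f,k$ locally Lipschitz, whose initial state may depend on $e(0)$. We say that it {\em regulates uniformly} if, for all $\theta$ and $e(0)$,

\smallskip\noindent (a) for each $\varphi\in\Phi$ the closed-loop solution exists and is bounded on $[0,\infty)$;

\smallskip\noindent (b) whenever $\varphi_0\in\Phi$ and $\int_0^{t_c}\varphi_0\varphi_0\tr dt\succ0$, the error $e(t)$ tends to zero uniformly over all $\varphi\in\Phi$ which agree with $\varphi_0$ on $[0,t_c]$.

\begin{proposition}\label{reg}
A regulator which regulates (\ref{plant}) uniformly has order at least $q(q+3)/2-1$. There is a smooth one of order $q(q+3)/2+q+1$.
\end{proposition}

\begin{proof}
Let $e(0)=0$. Take the test records (\ref{test}) with $d=0$, $p=1$, $b=1$ and $\varphi=\Psi\tr$. If $L$ is small, then $\varphi\in\Phi$. For every $\theta\in\cA(L)$ the plant reads $\dot e=u+y$. Hence the closed-loop state at time $1$ is a continuous function $F(L)\in\Real^{m+1}$ of $L$ alone. By Lemma \ref{top}, the lower bound follows once we show that $F(L_1)=F(L_2)$ forces $\cA(L_1)$ and $\cA(L_2)$ to be nested.

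Suppose not, and pick $\theta_1\in\cA(L_1)\setminus\cA(L_2)$ and $\theta_2\in\cA(L_2)\setminus\cA(L_1)$. Choose a small $L_3$ such that $\cA(L_3)$ is the line through these points, and continue both records for $t\ge1$ by the corresponding shifted test record. This gives regressors $\varphi_1,\varphi_2\in\Phi$ which vanish for $t\ge2$. As in (\ref{meet}), each record determines its parameter, so $\int_0^2\varphi_i\varphi_i\tr dt\succ0$. The two closed loops, with data $(\varphi_i,\theta_i)$, have the same trajectory for $t\ge1$. By (a), this trajectory converges along some sequence $t_j\to\infty$, $t_j\ge2$, to a point $(e^*,\xi^*)$.

Let $\gamma$ be a small smooth function, positive on $(0,1)$ and zero elsewhere, and put $\psi(t)=\gamma(t)(\theta_1-\theta_2)$. Apply to the $i$-th closed loop the regressor $\varphi_i(t)+\psi(t-t_j)$, which lies in $\Phi$, and shift time by $t_j$. As $j\to\infty$, the shifted trajectories converge, on some interval $[0,\tau]$ with $0<\tau<1$, to the closed-loop solution with initial state $(e^*,\xi^*)$, regressor $\psi$ and parameter $\theta_i$. By (b), both limit solutions have $e\equiv0$. Their $\xi$-components then solve the same initial value problem $\dot\xi=f(\xi,0,\psi)$, $\xi(0)=\xi^*$, and produce the same control $u$. Thus $u+\psi\tr\theta_i=0$ for $i=1,2$. Subtraction gives $\gamma\,|\theta_1-\theta_2|^2=0$ on $[0,\tau]$, a contradiction.

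For the upper bound, introduce the filters
\[
\dot\eta=-\eta+\varphi,\quad\eta(0)=0,\qquad\qquad\dot\nu=-\nu+e+u,\quad\nu(0)=e(0)\,,
\]
which give $e-\nu=\eta\tr\theta$. Drive (\ref{design0}) with $\Psi=\eta\tr$ and $y=e-\nu$, and set $u=-e-\varphi\tr\hat\theta$. Since $|\eta|\le1$, the trace inequality in the proof of Lemma \ref{upper} bounds $R$, and hence $r=R\theta$ and $\hat\theta$, uniformly over $\Phi$. The equation $\dot e=-e+\varphi\tr(\theta-\hat\theta)$ and the identity $\nu=e-\eta\tr\theta$ then give (a).

If a constant vector is orthogonal to $\eta$ on $[0,t_c]$, it is orthogonal to $\varphi=\dot\eta+\eta$ on this interval. Under the hypothesis of (b), therefore, $R(t_c)\succ0$. By (\ref{Sinv}), $\hat\theta=\theta$ after a time which depends only on the restriction of $\varphi_0$ to $[0,t_c]$. Hence $|e(t)|\le Ke^{-t}$, with $K$ independent of the continuation of $\varphi_0$, and (b) holds.
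\end{proof}

\section{Conclusions}

The least order of an adaptive observer which converges for every identifiable record of (\ref{sys}) is $d(q+1)+q(q+3)/2$, whether one scalar quantity or all the states and parameters are estimated. The quadratic memory of the estimators designed for interval excitation is thus required by the problem, as is the full order of the Kalman filter for systems which are not uniformly observable. The leading term $q^2/2$ is also unavoidable in approximate estimation and in uniform adaptive regulation.

These bounds concern designs which must work for arbitrary regressors. They do not exclude lower orders when the regressors are persistently exciting or have a special structure. When the parameters do not enter the output equation and $\dot y$ is not measured, Proposition \ref{classical} determines the least order only to within $p(q+1)$, and Proposition \ref{reg} leaves a gap of $q+2$. Closing these gaps of linear size remains open.

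\begin{thebibliography}{99}\small

\bibitem{Ab} H. Abelson, Lower bounds on information transfer in distributed computations, {\em J. ACM}, 27 (1980), 384--392.

\bibitem{AG} V. Adetola and M. Guay, Finite-time parameter estimation in adaptive control of nonlinear systems, {\em IEEE Trans. Automat. Control}, 53 (2008), 807--811.

\bibitem{AY} J.D. Andersson and A. Yehudayoff, On the space complexity of online convolution, arXiv:2505.00181.

\bibitem{BG} G. Bastin and M. Gevers, Stable adaptive observers for nonlinear time-varying systems, {\em IEEE Trans. Automat. Control}, 33 (1988), 650--658.

\bibitem{CYMJ} G. Chowdhary, T. Yucelen, M. M\"uhlegg and E.N. Johnson, Concurrent learning adaptive control of linear systems with exponentially convergent bounds, {\em Int. J. Adaptive Control and Signal Processing}, 27 (2013), 280--301.

\bibitem{DKS} Y. Dagan, G. Kur and O. Shamir, Space lower bounds for linear prediction in the streaming model, arXiv:1902.03498.

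\bibitem{DHM} R.A. DeVore, R. Howard and C. Micchelli, Optimal nonlinear approximation, {\em Manuscripta Math.}, 63 (1989), 469--478.

\bibitem{KRABO} M. Korotina, J.G. Romero, S. Aranovskiy, A. Bobtsov and R. Ortega, Persistent excitation is unnecessary for on-line exponential parameter estimation: a new algorithm that overcomes this obstacle, arXiv:2106.08773.

\bibitem{K77} G. Kreisselmeier, Adaptive observers with exponential rate of convergence, {\em IEEE Trans. Automat. Control}, 22 (1977), 2--8.

\bibitem{KR} G. Kreisselmeier and G. Rietze-Augst, Richness and excitation on an interval---with application to continuous-time adaptive control, {\em IEEE Trans. Automat. Control}, 35 (1990), 165--171.

\bibitem{LT} Z.-Q. Luo and J.N. Tsitsiklis, On the communication complexity of distributed algebraic computation, {\em J. ACM}, 40 (1993), 1019--1047.

\bibitem{MT} R. Marino and P. Tomei, Global adaptive observers for nonlinear systems via filtered transformations, {\em IEEE Trans. Automat. Control}, 37 (1992), 1239--1245.

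\bibitem{Ma} J. Matou\v{s}ek, {\em Using the Borsuk--Ulam Theorem}, Springer, 2003.

\bibitem{Ne} A. Nerode, Linear automaton transformations, {\em Proc. Amer. Math. Soc.}, 9 (1958), 541--544.

\bibitem{OAI} OpenAI, Memory and precision in noiseless Gaussian regression, preprint, github.com/openai/math, 2026.

\bibitem{O88} R. Ortega, An on-line least-squares parameter estimator with finite convergence time, {\em Proc. IEEE}, 76, no.~7 (1988).

\bibitem{ORA} R. Ortega, J.G. Romero and S. Aranovskiy, A new least squares parameter estimator for nonlinear regression equations with relaxed excitation conditions and forgetting factor, arXiv:2205.00099.

\bibitem{PY} Y. Pan and H. Yu, Composite learning robot control with guaranteed parameter convergence, {\em Automatica}, 89 (2018), 398--406.

\bibitem{Qu} K. Qureshi, Information limits of replay-free recurrent state migration, arXiv:2611.19345.

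\bibitem{SJS} A. Saoud, R.S. Johnson and R.G. Sanfelice, Robust hybrid finite-time parameter estimation without persistence of excitation, arXiv:2603.02534.

\bibitem{SB} S. Sastry and M. Bodson, {\em Adaptive Control: Stability, Convergence and Robustness}, Prentice-Hall, 1989.

\bibitem{SSV} V. Sharan, A. Sidford and G. Valiant, Memory-sample tradeoffs for linear regression with small error, arXiv:1904.08544.

\bibitem{YOZBP} B. Yi, R. Ortega, O. Zarina, A. Bobtsov and A. Pyrkin, Two new algebraic observers for non-uniformly observable state-affine systems, arXiv:2612.43248.

\end{thebibliography}

\end{document}
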